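\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\title{Volume of a spacetime from proper times\\ and application to boundary distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a bounded region of a spacetime between two Cauchy hypersurfaces.
We prove that its volume is given by a renormalized integral of the proper
times of the geodesics crossing it. As an application we show that boundary
isometric compact spacetimes with spacelike boundary and maximizing timelike
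geodesics have equal volumes in every dimension. For surfaces this is a theorem
of Andersson, Dahl and Howard. Their second conclusion, conformal equivalence,
fails in every higher dimension.
\end{abstract}

\section{Introduction}

The boundary distances of a simple Riemannian manifold determine its volume.
This follows from Santal\'o's formula \cite{Sa} and is a basic step in the
theory of boundary rigidity \cite{Mi,Gro}. In Lorentzian geometry the argument
breaks down at once. The unit timelike vectors at a point form a hyperbolic
space, and both sides of the formula are infinite.

Andersson, Dahl and Howard \cite{ADH} overcame this for surfaces. They
considered compact time oriented Lorentzian surfaces with spacelike boundary
whose timelike geodesics maximize the distance, and proved that boundary
isometric ones are conformal and have equal areas. In higher dimensions their
results need an additional assumption on the volumes. As far as we know, it has
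remained open whether boundary distances determine the volume there. Later
results on travel times, such as \cite{LOY,UYZ,St}, recover the metric itself
when it is analytic or stationary. In the setting of \cite{ADH} this cannot
give the answer, because the metric is not determined (see Section 4).

Here we prove that the volume is determined in all dimensions, for arbitrary
smooth metrics. We integrate over the phase space a complex power of a first
integral of the geodesic flow. The first integral is known only at the
boundary, but one term of its integral over each fibre turns out to be a
universal constant.

The regularization goes back to M.~Riesz \cite{R,GS}. The parity argument which
singles out the invariant term is familiar from the renormalized volume of
conformally compact manifolds \cite{HS,Gra}, and from the residue and the
canonical trace of symbols \cite{Gu,W,KV}. Bernig, Faifman and Solanes
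\cite{BFS} used meromorphic continuation to obtain Crofton formulas in
pseudo-Riemannian space forms.

\section{The main result}

Let $(N,g)$ be a globally hyperbolic spacetime of dimension $n+1\geq 2$ and
signature $(-,+,\dots,+)$. All objects are of class $C^\infty$. For standard
facts on causality we refer to \cite{BEE,ON}. Let $S_-$ and $S_+$ be spacelike
Cauchy hypersurfaces with the following properties.

\smallskip
(2.1a)\quad $S_+\subset J^+(S_-)$.

(2.1b)\quad The open set $\Omega=I^+(S_-)\cap I^-(S_+)$ has compact closure.
\smallskip
\stepcounter{equation}

\noindent
We call $\Omega$ a {\it slab}. The hypersurfaces may be closed and disjoint, or
they may coincide outside a compact set and bound a lens.

Given $x\in S_-$ and $\xi\in T_x^*S_-$, there is a unique future unit timelike
vector $v$ at $x$ such that $g(v,\cdot)$ restricts to $\xi$. The geodesic
$\gamma_{x,\xi}$ with initial velocity $v$ meets $S_+$ exactly once. Denote by
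$\ell(x,\xi)\geq0$ the proper time at which this happens. It vanishes unless
$x$ belongs to the compact set $S_-\cap\overline\Omega$.

Choose any Riemannian metric on $S_-$, not necessarily related to $g$, and let
$|\xi|$ be its norm. Write the canonical measure of $T^*S_-$ in polar
coordinates $\xi=r\omega$ as $dx\,d\xi=r^{n-1}dr\,d\omega$. Thus $d\omega$ is a
measure on the whole unit cosphere bundle. We shall see that there is a uniform
asymptotic expansion
\begin{equation}
\ell(x,r\omega)\sim\sum_{j\geq0}\ell_j(x,\omega)\,r^{-1-2j},\qquad r\to\infty .
\label{exp}
\end{equation}
Set $a_j=\int\ell_j\,d\omega$ and
\begin{equation}
\kappa_n=\frac{2(-\pi)^k}{k!}\quad\mbox{for } n=2k+1,\qquad
\kappa_n=\pi^{\frac{n-1}{2}}\,\Gamma\Big(\frac{1-n}{2}\Big)\quad\mbox{for } n=2k .
\label{kappa}
\end{equation}
None of the numbers $\kappa_n$ is zero.

\begin{theorem}
\label{T1}
Let $\Omega$ be a slab. If $n=2k+1$, then
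\begin{equation}
\kappa_n\Vol(\Omega)=a_k .
\label{odd}
\end{equation}
If $n=2k$, then
\begin{equation}
\kappa_n\Vol(\Omega)=\lim_{R\to\infty}\bigg(\int_{|\xi|\leq R}\ell\,dx\,d\xi-
\sum_{j=0}^{k-1}\frac{a_j\,R^{\,n-1-2j}}{n-1-2j}\bigg).
\label{even}
\end{equation}
In particular, the function $\ell$ on $T^*S_-$ determines the volume.
\end{theorem}

\begin{remark}
Conjugate points are allowed. Neither the exit points of the geodesics nor the
induced metric of $S_-$ enter the formulas. In four dimensions one has
$$
\Vol(\Omega)=-\frac1{2\pi}\int\ell_1\,d\omega ,
$$
so the volume is read off from the first correction to the proper time of
ultrarelativistic particles.
\end{remark}

One cannot stop earlier in the expansion when $n$ is odd, and no finite part of
it is enough when $n$ is even.

\begin{theorem}
\label{T2}
Let $n\geq2$. Put $J=k-1$ if $n=2k+1$, and let $J\geq 0$ be arbitrary if $n$ is
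even. There are two metrics on $\R\times\mathbb T^n$, equal outside a compact
subset of $\Omega=(0,1)\times\mathbb T^n$, for which $\Omega$ is a slab with the
same functions $\ell_0,\dots,\ell_J$ and with different volumes.
\end{theorem}

\section{Proofs}

Theorem \ref{T1} rests on a statement about a single Minkowski space
$\R^{1,n}$. Let $H^n$ be the future unit hyperboloid with its hyperbolic
measure $dv$, and let $B$ be the closed unit ball of $\R^n$.

\begin{lemma}
\label{L1}
Let $E$ be a positive smooth function on the set of non-zero future causal
vectors of $\R^{1,n}$, homogeneous of degree one. Then
$$
z_E(s)=\int_{H^n}E(v)^{-s}\,dv,\qquad \re s>n-1,
$$
extends meromorphically to $\re s>-1$, with at most simple poles at the points
$n-1-2j$, $j\geq0$. If $n$ is even, its value at $s=0$ is $\kappa_n$. If $n$ is
odd, its residue at $s=0$ is $\kappa_n$. On a compact set avoiding the points
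$n-1-2j$ the extension depends continuously on $\log E(1,\cdot)\in C^n(B)$, and
is bounded in terms of the norm of this function.
\end{lemma}

\begin{remark}
Smoothness of $E$ up to the light cone is essential. It is the reason why
consecutive poles differ by two. Already for $n=2$ the function
$E=v_0+\sqrt{-\langle v,v\rangle}$ produces a pole at $s=0$.
\end{remark}

\head{Proof of Lemma 1}
Use the Klein coordinates $v=(1,w)/\sqrt{1-|w|^2}$, in which
$dv=(1-|w|^2)^{-(n+1)/2}dw$. With $f(w)=E(1,w)$ we have
$$
z_E(s)=T_s(f^{-s}),\qquad
T_s(\varphi)=\int_B(1-|w|^2)^{\frac{s-n-1}{2}}\varphi(w)\,dw .
$$
Let $\varphi\in C^n(B)$. The part of $T_s(\varphi)$ coming from $|w|\leq1/2$ is
entire. Putting $t=1-|w|^2$ and integrating over the angles, we write the other
part as
$$
\int_0^{3/4}t^{\frac{s-n-1}{2}}\,\Phi(t)\,dt,
$$
where $\Phi$ depends linearly on $\varphi$ and
$\|\Phi\|_{C^n}\leq C\|\varphi\|_{C^n}$. Split $\Phi$ into its Taylor
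polynomial of degree $n-1$ at zero and a remainder $O(t^n)$. The remainder
gives a function holomorphic for $\re s>-n-1$. The monomial $t^j$ gives a
meromorphic function with one simple pole, at $s=n-1-2j$. Hence $T_s$,
$\re s>-1$, is a meromorphic family of bounded functionals on $C^n(B)$. At
$s=0$ it is regular for even $n$ and has at most a simple pole for odd $n$.

Now $f^{-s}=1+s\psi_s$, where $\psi_s=-\log f\int_0^1f^{-us}du$ is an entire
function of $s$ with values in $C^n(B)$. Therefore
\begin{equation}
z_E(s)=T_s(1)+s\,T_s(\psi_s).
\label{split}
\end{equation}
This gives the extension, its continuity and the bound. The last term of
(\ref{split}) vanishes at $s=0$ if $n$ is even, and is holomorphic there if $n$
is odd. The first term is a beta integral,
$$
T_s(1)=\pi^{n/2}\,\Gamma\Big(\frac{s-n+1}{2}\Big)\Big/\Gamma\Big(\frac{s+1}{2}\Big).
$$
Its value at zero for even $n$, and its residue at zero for odd $n$, are the
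numbers (\ref{kappa}). $\Box$

\head{Proof of Theorem 1}
Let $\mathcal C\subset TN$ be the set of non-zero future causal vectors, and
let $\gamma_w$ be the maximal geodesic with initial velocity $w\in\mathcal C$.
An inextendible causal curve meets a spacelike Cauchy hypersurface exactly
once, and transversally. Let $\sigma_\pm(w)$ be the affine parameter at which
$\gamma_w$ meets $S_\pm$. By the implicit function theorem $\sigma_\pm$ are
smooth on $\mathcal C$, null vectors included. They are homogeneous of degree
$-1$.

We first prove (\ref{exp}). Let $\nu$ be the future unit normal of $S_-$, and
let $\xi^\sharp\in TS_-$ be the vector $g$-dual to $\xi$. The vector
$$
w(x,\xi,\mu)=\xi^\sharp+\sqrt{g(\xi^\sharp,\xi^\sharp)+\mu}\;\nu\ \in\ \mathcal C
$$
depends smoothly on $x$, $\xi\neq0$ and $\mu\geq0$. By homogeneity
$$
\ell(x,r\omega)=\sigma_+\big(w(x,r\omega,1)\big)
=r^{-1}\sigma_+\big(w(x,\omega,r^{-2})\big).
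$$
Taylor's formula at $\mu=0$ gives (\ref{exp}). The expansion is uniform, since
only a compact set of points $x$ is involved.

Next we construct the first integral. For $w\in\mathcal C$ let $\xi(w)$ be the
restriction to $TS_-$ of the covector $g(\dot\gamma_w,\cdot)$ at the parameter
$\sigma_-(w)$. Put
\begin{equation}
E(w)=\sqrt{-g(w,w)+|\xi(w)|^2}.
\label{E}
\end{equation}
A null vector is never normal to $S_-$, so the two non-negative terms under the
root do not vanish together. Thus $E$ is positive, smooth and homogeneous of
degree one on $\mathcal C$. Along $\gamma_{x,\xi}$ it has the constant value
$\sqrt{1+|\xi|^2}$.

Let $H_y\subset T_yN$ be the future unit hyperboloid. The map
$(x,\xi,t)\mapsto\dot\gamma_{x,\xi}(t)$ is a diffeomorphism of the set
$0<t<\ell(x,\xi)$ onto $\bigcup_{y\in\Omega}H_y$. The geodesic flow preserves
the Liouville measure $dv\,d\Vol(y)$, whose flux through $S_-$ is
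$|g(v,\nu)|\,dv\,d\mathrm{Area}$. The orthogonal projection $H_x\to T_xS_-$ has
Jacobian $|g(v,\nu)|$, so this flux equals $dx\,d\xi$. Hence the Liouville
measure pulls back to $dx\,d\xi\,dt$. Integrating $E^{-s}$ we obtain, for
$\re s>n-1$,
\begin{equation}
Z(s):=\int_{T^*S_-}\ell\,(1+|\xi|^2)^{-s/2}\,dx\,d\xi
=\int_\Omega z_{E_y}(s)\,d\Vol(y),
\label{Z}
\end{equation}
where $E_y$ is the restriction of $E$ to the fibre over $y$. Both sides
converge absolutely.

Cover $\overline\Omega$ by finitely many compact sets, each with a smooth time
oriented orthonormal frame in a neighbourhood. In these frames the functions
$\log E_y(1,\cdot)$ are continuous in $y$ and bounded in $C^n(B)$. By Lemma
\ref{L1} the right hand side of (\ref{Z}) can be continued under the integral
sign to $\re s>-1$, away from the points $n-1-2j$. Cauchy's formula on the
circle $|s|=1/2$ and Fubini's theorem give
\begin{equation}
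Z(0)=\kappa_n\Vol(\Omega)\quad(n\mbox{ even}),\qquad
\operatorname*{Res}_{s=0}Z=\kappa_n\Vol(\Omega)\quad(n\mbox{ odd}).
\label{Z0}
\end{equation}

It remains to compute these numbers from the left hand side of (\ref{Z}). Put
$k=\lfloor n/2\rfloor$ and $A(r)=r^{n-1}\int\ell(x,r\omega)\,d\omega$. By
(\ref{exp}), for $r\geq1$,
$$
A(r)(1+r^2)^{-s/2}=r^{n-2-s}\bigg(\sum_{j=0}^k b_j(s)\,r^{-2j}+\rho(s,r)\bigg).
$$
Here the $b_j$ are polynomials with $b_j(0)=a_j$. The remainder $\rho$ is
entire in $s$ and is $O(r^{-2k-2})$ locally uniformly in $s$. Consequently
$$
Z(s)=\int_0^1A(r)(1+r^2)^{-s/2}dr+\int_1^\infty r^{n-2-s}\rho(s,r)\,dr
+\sum_{j=0}^k\frac{b_j(s)}{s-(n-1-2j)},
$$
and the two integrals are holomorphic for $\re s>-2$. If $n=2k+1$, the residue
at zero is $a_k$. If $n=2k$, we get
$$
Z(0)=\lim_{R\to\infty}\bigg(\int_0^RA(r)\,dr-
\sum_{j=0}^k\frac{a_j\,R^{\,n-1-2j}}{n-1-2j}\bigg),
$$
where the term $j=k$ tends to zero. Comparison with (\ref{Z0}) proves
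(\ref{odd}) and (\ref{even}). $\Box$

\head{Proof of Theorem 2}
Take $g=-dt^2+a(t)^2|dx|^2$ with $a>0$, and use the flat metric of
$\mathbb T^n$ to define $|\xi|$. The slices $t=\mathrm{const}$ are Cauchy
hypersurfaces. The momentum $\xi$ is conserved, so
$$
\ell=\int_0^1\frac{a\,dt}{\sqrt{a^2+|\xi|^2}},\qquad
\ell_j=\binom{-1/2}{j}\int_0^1a^{2j+1}dt,\qquad
\Vol(\Omega)=\Vol(\mathbb T^n)\int_0^1a^n\,dt .
$$
Let $p$ and $q$ run over the numbers $1,3,\dots,2J+1$ and $n$, which are
distinct. Fix a function $a$ which is not constant on $(0,1)$. It takes
infinitely many values there, so the functions $pa^{p-1}$ are linearly
independent. Hence there are $\varphi_q\in C_0^\infty(0,1)$ with
$\int pa^{p-1}\varphi_q\,dt=\delta_{pq}$. The map
$$
(c_q)\longmapsto\bigg(\int_0^1\Big(a+\sum_qc_q\varphi_q\Big)^pdt\bigg)_p
$$
is then a local diffeomorphism at zero. So one can change $\int a^n$ and keep
all the other integrals fixed. $\Box$

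\section{An Application}

Let $\tau(x,y)$ be the Lorentzian distance. It is the supremum of the lengths
of future causal curves from $x$ to $y$, and zero if there are none. In a
globally hyperbolic spacetime $\tau$ is finite and continuous, and whenever it
is positive it is attained on a timelike geodesic \cite[Chapter 14]{ON}.

Consider two slabs $\Omega$ and $\Omega^*$, and identify $S_\pm$ with $S^*_\pm$
by diffeomorphisms. The slabs are {\it boundary isometric} if $\tau=\tau^*$ on
$S_-\times S_+$. By a {\it chord} we mean a timelike geodesic segment from
$S_-$ to $S_+$. It is {\it maximizing} if its length is the distance between
its ends. We first show how much freedom these data leave.

\head{Example}
Let $n\geq2$ and $\mathbb T^n=(\R/3\Z)^n$. On $\R\times\mathbb T^n$ consider
\begin{equation}
g=-dt^2+a(t)^2dx_1^2+dx_2^2+\dots+dx_n^2,\qquad a\geq1,
\label{hom}
\end{equation}
with the slab $0<t<1$. For $\xi\in\R^n$ the function
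$$
u=\int_0^t\sqrt{1+a^{-2}\xi_1^2+\xi_2^2+\dots+\xi_n^2}\;dt-\xi\cdot x
$$
on the universal cover has unit timelike gradient. Its increment along a future
causal curve is at least the length of the curve, with equality on the unit
geodesics of momentum $\xi$. So all timelike geodesics maximize in the cover.
Causal curves satisfy $|dx/dt|\leq1$. Hence two of them with common ends in the
closed slab are homotopic, and all chords are maximizing.

The length and the displacement of a chord with momentum $\xi$ are integrals of
the form $\int_0^1F(\xi,a(t))\,dt$. Therefore $\tau$ on $S_-\times S_+$ depends
only on the distribution of the values of $a$. Let
$b(t)=\exp\big(-1/(t(\frac15-t))\big)$ on $(0,\frac15)$ and $b=0$ elsewhere.
Then
$$
a(t)=1+b(t-\tfrac15)+b(t-\tfrac35),\qquad a^*(t)=1+b(t-\tfrac15)+b(t-\tfrac25)
$$
define boundary isometric slabs, with the same flat metric near the boundary.

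These slabs are not conformally diffeomorphic. Indeed, (\ref{hom}) is the
product of a flat factor and a surface of curvature $K=a''/a$. The field
$\partial_{x_n}$ is a parallel eigenvector of the Schouten tensor, with
eigenvalue $-K/(n(n-1))$. Where the metric is conformally flat this tensor
satisfies the Codazzi equation, which forces $dK=0$. Inside each bump $K$ is
analytic, tends to zero at the ends and is not identically zero. So it is
nowhere locally constant there. The points having no conformally flat
neighbourhood thus form the set $\operatorname{supp}(a-1)\times\mathbb T^n$.
This set has two components for $a$ and only one for $a^*$.

\medskip
The volume, however, cannot change.

\begin{theorem}
\label{T3}
Let $\Omega$ and $\Omega^*$ be slabs of dimension $n+1$, with $S_\pm$ and
$S^*_\pm$ identified. Each of the following conditions implies
$\Vol(\Omega)=\Vol(\Omega^*)$.

\smallskip
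{\rm(4.2a)}\quad The slabs are boundary isometric, and all their chords are
maximizing.

\smallskip
{\rm(4.2b)}\quad The dimension $n+1$ is even, and for some $\varepsilon>0$ one
has $\min(\tau,\varepsilon)=\min(\tau^*,\varepsilon)$ on $S_-\times S_+$, and
all chords shorter than $\varepsilon$ are maximizing in both slabs.
\end{theorem}
\stepcounter{equation}

Thus in four dimensions arbitrarily small boundary distances already determine
the whole volume. Under the hypotheses of \cite{ADH} global hyperbolicity is
automatic, and we obtain the area theorem of that paper in all dimensions.

\begin{corollary}
\label{C1}
Let $M$ and $M^*$ be compact connected time oriented Lorentzian manifolds with
smooth spacelike boundary, in which every timelike geodesic maximizes the
distance between its points. If a diffeomorphism $\partial M\to\partial M^*$
preserves the Lorentzian distance, then $\Vol(M)=\Vol(M^*)$.
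\end{corollary}

To apply Theorem \ref{T1} we must recover $\ell$ from $\tau$. Some care is
needed, because several chords may have the same ends. Call $\xi\in T^*_xS_-$ a
{\it subgradient} of $\tau(\cdot,y)$ if there is a smooth function $\varphi$
near $x$ in $S_-$ with
$$
\varphi\leq\tau(\cdot,y),\qquad\varphi(x)=\tau(x,y),\qquad d\varphi(x)=\xi .
$$

\begin{lemma}
\label{L2}
Let $0<\varepsilon\leq\infty$, and suppose that all chords shorter than
$\varepsilon$ are maximizing. Let $x\in S_-$ and $y\in S_+$ satisfy
$0<\tau(x,y)<\varepsilon$. Then $\gamma_{x,\xi}$ meets $S_+$ at $y$ if and only
if $\xi$ is a subgradient of $\tau(\cdot,y)$ at $x$. In this case
$\ell(x,\xi)=\tau(x,y)$.
\end{lemma}

\head{Proof of Lemma 2}
Suppose that $\gamma=\gamma_{x,\xi}$ meets $S_+$ at $y$. Then
$0<\ell(x,\xi)\leq\tau(x,y)<\varepsilon$, so the chord is maximizing and
$\ell(x,\xi)=\tau(x,y)$. For a small $\delta>0$ take $z=\gamma(\delta)$ in a
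convex neighbourhood of $x$. Let $\varphi(x')$ be the length of the short
geodesic from $x'$ to $z$, plus $\ell(x,\xi)-\delta$. This function is smooth
near $x$, does not exceed $\tau(\cdot,y)$ and equals it at $x$. By the first
variation formula $d\varphi(x)=\xi$.

Conversely, let $\varphi$ be given. Subtracting from it the squared distance to
$x$ in the auxiliary metric, we may assume that $x$ is the only minimum point
of $\tau(\cdot,y)-\varphi$ on a small closed ball $D\subset S_-\cap I^-(y)$
centred at $x$. Let $F_t$ be the flow of a future timelike vector field. For
small $t>0$ the ball $F_t(D)$ is spacelike and lies in $\Omega\cap I^-(y)$. By
continuity of $\tau$, the function
$$
x'\longmapsto\tau(F_t(x'),y)-\varphi(x')
$$
attains its minimum over $D$ at an interior point $x_t$, and $x_t\to x$ as
$t\to0$.

Put $q_t=F_t(x_t)$ and let $c_t$ be a maximizing unit geodesic from $q_t$ to
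$y$. Extend it to the past until it meets $S_-$, at a point $p_t\neq q_t$. The
point where a causal geodesic meets $S_-$ depends continuously on its initial
point and direction, and the causal directions at a point form a compact set.
Since $q_t\to x$, it follows that $p_t\to x$. So for small $t$ the extended
chord has length at most $\tau(p_t,y)<\varepsilon$, and is maximizing.

A maximizing timelike curve has no corners, and no point conjugate to an end
lies in its interior. Hence $c_t$ is the only maximizer from $q_t$ to $y$, and
its ends are not conjugate. The past causal vectors at $y$ which $\exp_y$ sends
into $J^+(S_-)$ form, together with zero, a compact set. Therefore the
maximizers from $q$ to $y$ converge to $c_t$ as $q\to q_t$, and they are given
by a local inverse of $\exp_y$. Thus $\tau(\cdot,y)$ is smooth near $q_t$, with
differential $g(\dot c_t(0),\cdot)$ at $q_t$.

The condition for a minimum at $x_t$ now reads
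$$
g\big(\dot c_t(0),dF_t(\cdot)\big)=d\varphi(x_t)\qquad\mbox{on }T_{x_t}S_- .
$$
A future unit vector is determined, continuously, by a spacelike hyperplane and
its scalar products with that hyperplane. Hence
$\dot c_t(0)\to\dot\gamma_{x,\xi}(0)$. All the $c_t$ meet $S_+$ at $y$, and by
continuity so does $\gamma_{x,\xi}$. $\Box$

\head{Proof of Theorem 3}
In the case (4.2a) put $\varepsilon=\infty$. Suppose that
$0<\ell(x,\xi)<\varepsilon$, and let $y$ be the end of this chord. Then
$\tau(x,y)=\ell(x,\xi)$, and by Lemma \ref{L2} the covector $\xi$ is a
subgradient of $\tau(\cdot,y)$ at $x$. Near $(x,y)$ the functions $\tau$ and
$\tau^*$ coincide. Applying the lemma to $\Omega^*$ we get
$\ell^*(x,\xi)=\ell(x,\xi)$. The same holds with the slabs interchanged. So
$\ell=\ell^*$ wherever both are less than $\varepsilon$.

Use the same auxiliary metric on $S_-$ for the two slabs. In the case (4.2a) we
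have $\ell\equiv\ell^*$, and Theorem \ref{T1} gives the result. In the case
(4.2b) both functions are $O(1/|\xi|)$ by (\ref{exp}), so they agree for large
$|\xi|$. Then all their coefficients $\ell_j$ agree. Since $n$ is odd,
(\ref{odd}) applies. $\Box$

\head{Proof of Corollary 1}
We show that the interior of $M$ is a slab.

First, $M$ is strongly causal at every interior point $p$. Otherwise there are
a convex neighbourhood $U$ of $p$, a neighbourhood $V$ with compact closure in
$U$, and future causal curves from $p_i\to p$ to $q_i\to p$ which leave $V$.
Let $r_i$ be their first points on $\partial V$. We may assume that
$r_i\to r$. Then $r\neq p$ lies in the causal future of $p$ within $U$.

Take a unit timelike geodesic $\gamma$ in $U$ with $\gamma(0)=p$, and put
$x=\gamma(-\delta)$, $y=\gamma(\delta)$. Let $\tau_U$ be the distance of $U$,
which is continuous. The broken geodesic from $x$ through $p$ to $r$ is longer
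than $\delta$ if its second side is timelike, and has a corner if that side is
null. In both cases $\tau_U(x,r)>\delta$. Passing from $x$ to $y$ through $r_i$
and $q_i$ we find
$$
\tau(x,y)\geq\lim_{i\to\infty}\big(\tau_U(x,r_i)+\tau_U(q_i,y)\big)>2\delta .
$$
This is impossible, since $\gamma$ maximizes.

Now attach a thin open collar to $M$ and extend the metric. We obtain a
spacetime $N$ in which $\partial M$ has a two-sided collar foliated by compact
spacelike hypersurfaces. Write $\partial M=S_-\cup S_+$, where future vectors
point into $M$ along $S_-$ and out of $M$ along $S_+$. A future causal curve
crosses the leaves near $S_-$ only inwards, and those near $S_+$ only outwards.
In particular a causal curve with ends in $M$ stays in $M$, so the distance on
$M$ is unchanged.

Since the leaves are compact and spacelike, an inextendible timelike curve
which meets a component of the collar runs through its whole width. The
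complement of the collar is compact, and $N$ is strongly causal at its points.
So the curve leaves this complement in both directions
\cite[Lemma 14.13]{ON}. It follows that it meets each of $S_-$ and $S_+$
exactly once. These are therefore Cauchy hypersurfaces, $N$ is globally
hyperbolic \cite[Corollary 14.39]{ON}, and the interior of $M$ is the slab
between them.

The same applies to $M^*$. A boundary point $x$ belongs to $S_-$ exactly when
$\tau(x,\cdot)$ is positive somewhere on $\partial M$. So the given
diffeomorphism sends $S_\pm$ to $S^*_\pm$, and (4.2a) holds. $\Box$

\section{Open questions}

1. We do not know whether the restriction to even dimensions in (4.2b) is
necessary. Theorem \ref{T2} excludes a formula in finitely many coefficients
$\ell_j$. It does not exclude that the values of $\ell$ for large $|\xi|$
determine the volume.

\smallskip\noindent
2. The proof uses that every causal geodesic enters the region transversally.
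If part of the boundary is timelike, the first integral (\ref{E}) is singular
along glancing geodesics and Lemma \ref{L1} gives no uniform bound. Is there an
analogue of Theorem \ref{T1} for such regions?

\smallskip\noindent
3. Unlike Santal\'o's formula, (\ref{odd}) and (\ref{even}) are not positive
functionals of $\ell$, so they give no inequalities. It would be useful to know
whether the volume of slabs with maximizing chords is lower semicontinuous
under uniform convergence of the boundary distances.

\end{document}
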